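# Gauss sums and twisted Heisenberg–Weil representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Takaya's theorems on twisted Heisenberg–Weil representations in arbitrary residual characteristic: existence, the character formula, and the geometric realization. The Weil operators are explicit sums, and all signs are fixed by one evaluation of Hermitian Gauss sums. The cohomology is computed by a single cup product. As applications, we recover the twisted Yu construction for $p=2$ and remove the convexity hypothesis from the description of generic positive-depth Deligne–Lusztig induction.

## Introduction

### 0.1. Background

Yu's construction of supercuspidal representations [Yu01] uses the Weil representation of a finite symplectic group. This requires $p\neq2$, and the result has to be corrected by a quadratic character [FKS23]. Fintzen and Schwein [FS25] treat $p=2$ by Clifford theory. For odd $p$, Fintzen and Kaletha [FK26] explain the quadratic character through double covers.

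Takaya [Tak26] obtains the corrected representation directly for all $p$ when there are no symmetric ramified weights, and realizes it in the cohomology of a Lang torsor. Our aim is a simpler proof of these two main results, Theorems 2 and 4 below. We also derive the two applications given in that paper, the second in a stronger form. No result of [Tak26], and no earlier result on Weil representations, is used.

### 0.2. Representation-theoretic construction

Let $G$ be a connected reductive group over a non-archimedean local field $F$ with residue field $k$. Fix a tame twisted Levi subgroup $M$ with connected center $Z$, a point $x$ in the enlarged building of $M$, and $r>0$. Let $G_x\subset G(F)$ be the stabilizer of the image of $x$ in the reduced building of $G$, and put $M_x=M(F)\cap G_x$. Let $\mathfrak m^\perp\subset\mathfrak g$ be the sum of the nontrivial weight spaces of $Z$. We assume the following throughout.

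**Assumption 1.** Over a tame splitting field, no weight of $Z$ occurring in depth $r/2$ of $\mathfrak m^\perp$ is conjugate to its negative under inertia.

This holds if $M$ splits over $\breve F$. It also holds if $p=2$, since tame inertia then has odd order. Put
$$V=\mathfrak m^\perp_{x,r/2}/\mathfrak m^\perp_{x,r/2+},\qquad \mathsf m_r=\mathfrak m_{x,r}/\mathfrak m_{x,r+}.$$
Let $X:\mathsf m_r\to k$ be a nonzero $M_x$-invariant linear form whose composite with the commutator pairing is a symplectic form on $V$. With Yu's groups $J_x=G(F)_{x,r,r/2}$ and $J_x^+=G(F)_{x,r+,r/2+}$, set
$$\mathsf H=(J_x/J_x^+)/\ker X,\qquad \mathsf M=\operatorname{Im}(M_x\to \operatorname{Sp}(V)).$$

Let $S$ be the set of inertial orbits $s$ of weights of $Z$ in $\mathfrak m^\perp$ with $s\neq -s$. Then $\bar V=V\otimes\bar k=\bigoplus_{s\in S}\bar V_s$. For $\gamma\in\mathsf M$, put
$$d_\gamma=\sum_s(\dim\bar V_s-\dim\bar V_s^\gamma),\qquad \chi(\gamma)=(-1)^{d_\gamma}|V^\gamma|^{1/2}.$$
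Here $s$ runs over representatives of the Frobenius orbits that are stable under $s\mapsto -s$.

**Theorem 2** ([Tak26, Theorem 3]). *There is a unique irreducible representation $\kappa$ of $\mathsf H\rtimes\mathsf M$ such that*

1. *$\kappa|_{\mathsf H}$ is the Heisenberg representation with central character $\psi$, and*
2. *$\operatorname{tr}\kappa(\gamma)=\chi(\gamma)$ for all $\gamma\in\mathsf M$.*

*Its character is supported on the conjugates of $k\cdot\mathsf M$.*

The proof in [Tak26] identifies the pieces of $\mathsf H\rtimes \mathsf M$ with standard general linear and unitary models. It then imports the existence theorems and character formulas of Gérardin [Gér77]. We instead write down $\kappa(\gamma)$, already normalized to have trace $\chi(\gamma)$. On each orbit of weights, the resulting cocycle is a power of an integer $\theta$ with $|\theta|>1$. It also has absolute value one, so it is trivial.

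The idea of writing Weil operators as sums of commutators goes back, for odd $p$, to Ward [War72]; see also [Lad23]. The absolute value of the trace goes back to Howe [How73].

#### 0.2.1. Application to Yu's construction

Suppose that $Z/Z_G$ is anisotropic and that $\phi$ is a generic character of $M(F)$ of depth $r$ (see §3.2). For a representation $\rho$ of $M_x/M(F)_{x,r}$, put
$$\operatorname{Ind}_{r,\phi}(\rho)=\operatorname{Ind}_{J_xM_x}^{G_x}(\kappa\otimes\rho\otimes\phi).$$

**Theorem 3** ([Tak26, Theorem 4]). *If $\phi$ is supergeneric and $\rho$ is irreducible, then $\operatorname{Ind}_{r,\phi}(\rho)$ is irreducible. If moreover all intertwiners of $\rho$ lie in $M_x$, then all intertwiners of $\operatorname{Ind}_{r,\phi}(\rho)$ lie in $G_x$.*

Iteration gives the twisted Yu construction for $p=2$ (Corollary 3.3). The deduction follows [Yu01], [FKS23] and [Tak26], with a direct proof of the required property of $\kappa$.

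### 0.3. Geometric realization

The group $\mathsf H$ is the group of rational points of a Heisenberg algebraic group $H$. Choose a *polarization* $S=S^+\sqcup S^-$, where $S^-=-S^+$. Let $I_0$ be the union of the Frobenius orbits contained in $S^+$, and put
$$I_1=S^+\cap\sigma S^-,\qquad I=I_0\sqcup I_1.$$
The space $\bar V_I=\bigoplus_{s\in I}\bar V_s$ lifts canonically to a subgroup of $H$. Define
$$\mathsf W=\{h\in H:\sigma(h)h^{-1}\in\bar V_I\}.$$

**Theorem 4** ([Tak26, Theorem 6]). *Let $n=\dim\bar V_{I_1}+2\dim\bar V_{I_0}$. Then $H^i_c(\mathsf W)[\psi]=0$ for $i\ne n$, and $H^n_c(\mathsf W)[\psi]\cong\kappa$. If $I_0=\emptyset$, then $n=\dim\mathsf W$ and the map $H^n_c(\mathsf W)[\psi]\to H^n(\mathsf W)[\psi]$ is an isomorphism.*

The original proof computes Artin–Schreier cohomology by induction on the number of variables, using compactifications and purity. It then compares polarizations on tame elements and appeals to Imai and Tsushima [IT23] for the unitary character.

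Here one computation on $(\mathsf W\times\mathsf W)/\mathsf H$ gives the concentration, the dimension and the last assertion. One point count then gives the character, for all elements and all polarizations. This quotient is the device behind the orthogonality relations of [DL76, §6]. Related concentration theorems are due to Takeuchi [Tke23], for quadratic sheaves, and to Ivanov and Nie [IN26], for odd $p$.

#### 0.3.1. Application to positive-depth Deligne–Lusztig theory

Suppose that $M$ splits over $\breve F$ and that $Z/Z_G$ is anisotropic. A parabolic subgroup $P$ over $\breve F$ with Levi factor $M$ defines a parahoric Deligne–Lusztig variety $\mathsf Y_0$. It has closed subvarieties $\mathsf Y_t$ for $0<t\le r/2$ (see §5.1).

**Theorem 5.** *Let $\phi$ be generic of depth $r$, and let $\rho$ be a representation of $M_x/M(F)_{x,r}$. For every $P$ and every $0\le t\le r/2$,*
$$H^i_c(\mathsf Y_t)\otimes_{M_x}(\rho\otimes\phi)\cong\begin{cases}\operatorname{Ind}_{r,\phi}(\rho)&i=\dim\mathsf Y_0,\\0&\text{otherwise.}\end{cases}$$

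In [Tak26, Theorem 7] this is proved for $t>0$, and for $t=0$ when $P$ is convex in the sense of [IN25]. The general case is left open there. Liu, Nie and Yu [LNY26] treat arbitrary characters of tori, also under a convexity hypothesis. We replace convexity, and the induction on the depth, by an argument with coadjoint orbits.

### The structure of the paper

Section 1 contains the linear algebra. We prove Theorem 2 in §2 and Theorem 4 in §4. Sections 3 and 5 contain the applications and are not needed for these two proofs.

### Notation

The field $k$ has $q$ elements and characteristic $p$, and $\sigma$ denotes the Frobenius. Coefficients lie in $\overline{\mathbb Q}_\ell\cong\mathbb C$, with $\ell\ne p$, and $\psi$ is a nontrivial character of $k$. The symbol $[\psi]$ denotes the part on which the central subgroup $k$ acts by $\psi$. We do not distinguish a variety from its perfection, as their étale cohomology agrees. We write $O\subset F$ and $\breve O\subset\breve F$ for the rings of integers, and $\varpi$ for a uniformizer.

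## 1. Weighted symplectic spaces

In this section, $S$ is any finite set with a permutation $\sigma$ and a fixed-point-free involution $s\mapsto-s$ commuting with $\sigma$. An *orbit* is an orbit of the group they generate. It is *symmetric* if it is a single $\sigma$-orbit.

### 1.1. Heisenberg groups

A *weighted symplectic space* is a symplectic $k$-space $V$ with a decomposition $\bar V=\bigoplus_{s\in S}\bar V_s$ such that $\sigma\bar V_s=\bar V_{\sigma s}$, and $\langle\bar V_s,\bar V_{s'}\rangle=0$ for $s'\ne-s$. We write $v_s$ for the components of a vector $v$. Let $\mathsf M(V)$ be the group of symplectic automorphisms of $V$ that preserve every $\bar V_s$. Define $\chi$ on it as in §0.2.

Let $H=H(V)$ be the group generated by a central copy of $\bar k$ and copies $i_s(\bar V_s)$ of the additive groups $\bar V_s$, with relations $[i_s(v),i_{s'}(w)]=\langle v,w\rangle$. Both $\sigma$ and $\mathsf M(V)$ act on $H$ through the generators.

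Fix a polarization, define $I_0,I_1,I$ as in §0.3, and put
$$\beta(v,w)=\sum_{s\in S^+}\langle v_s,w_{-s}\rangle,\qquad c(v)=\sum_{s\in I_1}\langle v_s,v_{-s}\rangle .$$
In the coordinates $(z,v)=z\prod_{s\in S^-}i_s(v_s)\prod_{s\in S^+}i_s(v_s)$, we have $H=\bar k\times\bar V$ and
$$\begin{gathered}(z,v)(z',v')=(z+z'+\beta(v,v'),\,v+v'),\\ \gamma(z,v)=(z,\gamma v),\qquad \sigma(z,v)=(z^q+c(\sigma v),\,\sigma v).\end{gathered}\tag{1.1}$$
The term $c(\sigma v)$ appears because, after applying $\sigma$, the factors $i_s$ and $i_{-s}$ are in the wrong order exactly for $s\in I_1$.

The group $\mathsf H=\mathsf H(V)=H^\sigma$ is a central extension of $V$ by $k$. By the Stone–von Neumann theorem, it has a unique irreducible representation $\eta$ with central character $\psi$. Its dimension is $N=|V|^{1/2}$, and its character vanishes outside $k$.

The space $V$ is an orthogonal sum of spaces $V_C$, one for each orbit $C$. Accordingly, $\mathsf H$ is the central product of the groups $\mathsf H(V_C)$, and $\mathsf M(V)=\prod_C\mathsf M(V_C)$. The representation $\eta$ and the function $\chi$ factor in the same way. This will allow us to reduce to a single orbit.

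### 1.2. Hermitian Gauss sums

Suppose that $S$ is a single orbit. Put
$$\theta=\begin{cases}-q^{|S|/2}&\text{if $S$ is symmetric,}\\ \phantom{-}q^{|S|/2}&\text{otherwise.}\end{cases}$$
Since $\bar V_s$ and $\bar V_{-s}$ are dual, $\dim\bar V_s^\gamma$ does not depend on $s$. Hence
$$\chi(\gamma)/N=\theta^{\dim\bar V_s^\gamma-\dim\bar V_s},\qquad |V^\gamma|=\theta^{2\dim\bar V_s^\gamma}.\tag{1.2}$$

Consider the $k$-algebra
$$A=\{a\in\bar k^S:a_{\sigma s}=a_s^q\},\qquad \bar a_s=a_{-s}.$$
It acts on $\bar V_s$ through $a_s$, and this action commutes with $\sigma$ and $\mathsf M(V)$.

Call a function $Q$ on an $A$-module *Hermitian* if $Q(v)=B(v,v)$ for a $k$-bilinear, $\bar k$-valued form $B$ satisfying $B(av,w)=B(v,\bar aw)$. The forms $\langle v_s,w_{-s}\rangle$ on $\bar V$, and hence $\beta$, satisfy this identity. The identity is preserved by sums, by $q$-th powers, and by composing either argument with an $A$-linear map.

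**Lemma 1.1.** *If $Q$ is a $k$-valued Hermitian function on a finite $A$-module $D$, then $\sum_{v\in D}\psi(Q(v))\in\theta^{\mathbb Z}$.*

*Proof.* After composing $B$ with a $k$-linear retraction $\bar k\to k$, we may assume that $B$ is $k$-valued.

Suppose that $S$ is not symmetric. Then $A=l\times l$ for a field $l$ with $\theta$ elements, and the involution exchanges the factors. Thus $D=D'\oplus D''$, and $B$ vanishes on each summand. So $Q(v'+v'')=b(v',v'')$, where $b(v',v'')=B(v',v'')+B(v'',v')$. The sum is $|D''|$ times the order of the left kernel of $b$. Both $D''$ and this kernel are $l$-vector spaces.

Suppose that $S$ is symmetric. Then $A$ is a quadratic extension of a field $l$ with $|\theta|$ elements. Write $B=\operatorname{Tr}_{A/k}B'$ with $B'$ sesquilinear. Then $Q(v)=\operatorname{Tr}_{l/k}B''(v,v)$, where $B''(v,w)=B'(v,w)+\overline{B'(w,v)}$ is a Hermitian form. Such a form has an orthogonal basis in every characteristic. The sum is therefore a product of sums $\sum_{a\in A}\psi(\operatorname{Tr}_{l/k}(b\,a\bar a))$ with $b\in l$. For $b=0$ this equals $\theta^2$. For $b\ne0$ it equals $1-(|l|+1)=\theta$, since the norm $A^\times\to l^\times$ is onto with fibers of size $|l|+1$. ∎

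## 2. Twisted Heisenberg–Weil representations

In this section, we place the groups of §0.2 in the framework of §1 and construct $\kappa$.

### 2.1. Preliminaries

**Proposition 2.1.** *The space $V$ of §0.2 is a weighted symplectic space, and $\mathsf M\subset\mathsf M(V)$. There is an $M_x$-equivariant isomorphism $\mathsf H\cong\mathsf H(V)$.*

*Proof.* Choose a tame maximal torus $T\subset M$ whose apartment contains $x$. Choose a finite tame extension $E/\breve F$ splitting $T$, and put $\Gamma=\operatorname{Aut}(E/F)$. Consider
$$H_E=G(E)_{x,r,r/2}/G(E)_{x,r+,r/2+}.$$
By the Moy–Prasad isomorphism and the Chevalley relations, this is a central extension of $\bigoplus_\alpha\mathsf u_\alpha$ by the depth $r$ piece of $\mathfrak m(E)$. Here $\alpha$ runs over the roots outside $M$, and $\mathsf u_\alpha$ is the depth $r/2$ piece of the root space. The root groups lift the $\mathsf u_\alpha$, and the commutator is the $\mathfrak m$-component of the Lie bracket. So the lifts of $\mathsf u_\alpha$ and $\mathsf u_{\alpha'}$ commute unless $\alpha+\alpha'$ is trivial on $Z$.

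For each weight $\lambda$ of $Z$, the lifts with $\alpha|_Z=\lambda$ therefore combine into a homomorphism $i_\lambda$. Its image consists of the commutators $[z,h]$, where $z\in Z(E)$ is bounded and $h\in H_E$ lies above the $\lambda$-weight space. This description shows that $i_\lambda$ is $M_x$-equivariant and that $\Gamma$ permutes the $i_\lambda$.

By Assumption 1, the $i_\lambda$ with $\lambda$ in a given inertial orbit $s$ commute, so they combine into a homomorphism $i_s$. Now take invariants under inertia, which is exact because its order is prime to $p$, and push out along $X$. We obtain a central extension of $\bar V$ by $\bar k$, with lifts $i_s$ satisfying the relations of §1.1. It is thus $H(V)$, compatibly with $\sigma$ and $M_x$. The natural map $\mathsf H\to H(V)^\sigma$ is the identity on $k$ and on $V$, so it is bijective. ∎

The extension built in this proof is the group $H$ of §0.3. It therefore suffices to prove Theorems 2 and 4 for an arbitrary weighted symplectic space, with $\mathsf M=\mathsf M(V)$.

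### 2.2. Construction of the representation

For $\gamma\in\mathsf M(V)$ and $h=(z,v)\in\mathsf H$, formula (1.1) gives
$$\gamma(h)h^{-1}=(\beta(v-\gamma v,v),\,\gamma v-v).$$
Denote this element by $[\gamma,v]$. It is trivial when $v\in V^\gamma$. Hence it depends only on $v$ modulo $V^\gamma$, that is, only on its image $\gamma v-v$ in $V$. Define
$$\kappa(\gamma)=\frac{\chi(\gamma)}{N\,|V^\gamma|}\sum_{v\in V}\eta([\gamma,v]).\tag{2.1}$$

*Proof of Theorem 2.* We may assume that $S$ is a single orbit and that $\eta$ is unitary. Replacing $h$ by $gh$ in (2.1) shows that
$$\kappa(\gamma)\eta(g)=\eta(\gamma(g))\kappa(\gamma)\qquad(g\in\mathsf H).\tag{2.2}$$

The sum in (2.1) involves $N^2/|V^\gamma|$ distinct elements, each $|V^\gamma|$ times. They have distinct images in $V$, and $1$ is among them. Since $\operatorname{tr}\eta$ vanishes outside $k$, we get
$$\operatorname{tr}\kappa(\gamma)=\chi(\gamma),\qquad \operatorname{tr}\big(\kappa(\gamma)\kappa(\gamma)^*\big)=\frac{\chi(\gamma)^2}{N^2}\cdot\frac{N^2}{|V^\gamma|}\cdot N=N.$$
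By (2.2) and Schur's lemma, $\kappa(\gamma)\kappa(\gamma)^*$ is a scalar, so $\kappa(\gamma)$ is unitary. Schur's lemma also gives $\kappa(\gamma)\kappa(\delta)=\mu\,\kappa(\gamma\delta)$ for a scalar $\mu$, and then $|\mu|=1$.

Take traces in this identity. The product $[\gamma,v][\delta,w]$ is central exactly on the $A$-module
$$D=\{(v,w)\in V\oplus V:(\gamma-1)v+(\delta-1)w=0\}.$$
There it equals the Hermitian function
$$Q(v,w)=\beta(v-\gamma v,v)+\beta(w-\delta w,w)+\beta(\gamma v-v,\delta w-w).$$
Therefore
$$\mu\cdot\frac{\chi(\gamma\delta)}N=\frac{\chi(\gamma)}N\cdot\frac{\chi(\delta)}N\cdot\frac1{|V^\gamma||V^\delta|}\sum_{(v,w)\in D}\psi(Q(v,w)).$$
By (1.2) and Lemma 1.1, $\mu\in\theta^{\mathbb Z}$. Since $|\mu|=1<|\theta|$, we have $\mu=1$. Thus $h\gamma\mapsto\eta(h)\kappa(\gamma)$ is a representation satisfying (1) and (2).

Two extensions of $\eta$ differ by a character of $\mathsf M$, and $\chi$ never vanishes. This proves uniqueness.

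Finally, by (2.1), the trace of $h\gamma$ vanishes unless $h\in k\cdot[\gamma,v]^{-1}$ for some $v$. In that case $h\gamma=z\,g\gamma g^{-1}$ with $z\in k$ and $g\in\mathsf H$. ∎

The next corollary recognizes $\kappa$ without computing any exponent.

**Corollary 2.2.** *Let $S$ be a single orbit, and let $\mathsf P$ be a finite group with a homomorphism to $\mathsf M(V)$. Let $\kappa'$ be an extension of $\eta$ to $\mathsf H\rtimes\mathsf P$. If $\operatorname{tr}\kappa'(\gamma)/N\in\theta^{\mathbb Z}$ for all $\gamma\in\mathsf P$, then $\kappa'\cong\kappa$.*

*Proof.* We have $\kappa'\cong\kappa\otimes\epsilon$ for a character $\epsilon$ of $\mathsf P$. By (1.2), its values are roots of unity lying in $\theta^{\mathbb Z}$, so they equal $1$. ∎

## 3. The twisted Yu construction

In this section, we prove Theorem 3.

### 3.1. Isotropic subspaces

Let $L\subset V$ be an isotropic subspace with $\bar L=\bigoplus_s(\bar L\cap\bar V_s)$, and let $\mathsf P\subset\mathsf M(V)$ be its stabilizer. Since $\beta$ and $c$ vanish on $\bar L$, the elements $(0,u)$ with $u\in L$ form a subgroup of $\mathsf H$. We denote it by $L$ again.

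**Lemma 3.1.** *As a representation of $\mathsf H(L^\perp/L)\rtimes\mathsf P$, the space $\kappa^L$ is the representation $\kappa$ attached to $L^\perp/L$.*

*Proof.* We may assume that $S$ is a single orbit. The space $\kappa^L$ has dimension $N/|L|$, so it is the Heisenberg representation of $\mathsf H(L^\perp/L)$. Averaging (2.1) over $L$ gives
$$\frac{\operatorname{tr}(\gamma\mid\kappa^L)}{N/|L|}=\frac{\chi(\gamma)}{N|V^\gamma|}\sum_{\substack{v\in V\\ \gamma v-v\in L}}\psi(\beta(v-\gamma v,v))\qquad(\gamma\in\mathsf P).$$
This lies in $\theta^{\mathbb Z}$ by (1.2) and Lemma 1.1, so Corollary 2.2 applies. ∎

### 3.2. Positive-depth induction

Assume that $Z/Z_G$ is anisotropic. A character $\phi$ of $M(F)$ is *generic of depth $r$* if it is trivial on $M(F)_{x,r+}$ and equals $\psi\circ X$ on $\mathsf m_r$, where $X\in\mathfrak m^*$ is $M$-invariant of depth $-r$ and satisfies
$$\operatorname{val}X(d\alpha^\vee(1))=-r\quad\text{for all roots $\alpha$ outside $M$.}\tag{GE1}$$
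It is *supergeneric* if $X$ also satisfies condition GE2 of [Yu01, §8].

Being $T$-invariant, $X$ kills all root spaces. So the form $X([\cdot,\cdot])$ pairs a root $\alpha$ outside $M$ only with $-\alpha$. By GE1, it pairs their graded pieces of depths $j$ and $r-j$ perfectly. In particular, §2 applies and gives a representation $\kappa_x$ of $J_x\rtimes M_x$. The representation $\tilde\rho=\kappa_x\otimes\rho\otimes\phi$, with $J_x$ acting on the first factor only, descends to $J_xM_x$.

**Lemma 3.2.** *Let $g\in M(F)$ and $y=gx$. Then $\operatorname{Hom}_{J_x\cap J_y}(\kappa_y,\kappa_x)$ is a line on which $M_x\cap M_y$ acts trivially.*

*Proof.* Choose $T$ so that its apartment contains $x$ and $y$. The number $\alpha(y-x)$ is constant on Galois orbits of roots. Let $V^0$ and $L_x$ be the parts of $V$ coming from the roots where it is zero and positive, respectively. Signs are chosen so that the root groups of $L_x$ have depth greater than $r/2$ at $y$. Then $L_x$ is isotropic and $L_x^\perp=V^0\oplus L_x$.

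The groups $J_x\cap J_y$ and $J_x\cap J_y^+$ are attached to concave functions. Their images in $\mathsf H$ can therefore be read off from the root groups over $E$ by tame descent [Yu01, §2]. The roots of $M$ contribute nothing, since $X$ kills them. The two images are the preimage of $L_x^\perp$ and the subgroup $L_x$, respectively. In particular, $M_x\cap M_y$ preserves $L_x$.

Exchanging $x$ and $y$, we get an isotropic space $L_y$ with the same $V^0$. The two resulting surjections $J_x\cap J_y\to\mathsf H(V^0)$ agree, as one sees on the root groups and the torus. Hence so do the two actions of $M_x\cap M_y$ on $\mathsf H(V^0)$.

Since $J_y^+$ acts trivially on $\kappa_y$, and $J_x^+$ on $\kappa_x$, the space in question is $\operatorname{Hom}_{\mathsf H(V^0)}(\kappa_y^{L_y},\kappa_x^{L_x})$. By Lemma 3.1, the two arguments are the same representation of $\mathsf H(V^0)\rtimes(M_x\cap M_y)$. They are irreducible under $\mathsf H(V^0)$, and the claim follows. ∎

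*Proof of Theorem 3.* On $G(F)_{x,r,r/2+}$, the representation $\tilde\rho$ is a multiple of the character $\hat\phi$ that extends $\phi|_{M(F)_{x,r}}$ and kills $J_x^+$. Under GE1 and GE2, every intertwiner of $\hat\phi$ lies in $J_xM(F)J_x$. This is [Yu01, Theorem 9.4] (see also [Fin21, Lemma 3.4]), which does not involve Weil representations and holds for $p=2$.

Suppose that $g\in M(F)$ intertwines $\tilde\rho$. By uniqueness in Theorem 2, $\kappa_{gx}$ is the $g$-conjugate of $\kappa_x$. Lemma 3.2 then gives $\operatorname{Hom}_{M_x\cap M_{gx}}({}^g\rho,\rho)\ne0$.

Thus every intertwiner of the irreducible representation $\tilde\rho$ lies in $J_xgJ_x$ for some intertwiner $g\in M(F)$ of $\rho$. Both assertions follow from Mackey's formula. ∎

**Corollary 3.3** ([Tak26, Corollary 5]). *Let $((G_i),x,(r_i),\rho,(\phi_i))$ be a datum for Yu's construction as in [Fin21, §2]. Suppose that Assumption 1 holds at each step, as it does when $p=2$. Then*
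$$\operatorname{cInd}_{G_x}^{G(F)}\big(\operatorname{Ind}_{r_1,\phi_1}\circ\dots\circ\operatorname{Ind}_{r_n,\phi_n}(\rho)\big)$$
*is irreducible and supercuspidal.*

*Proof.* The depth-zero cuspidal representation $\rho$ is intertwined only by the group on which it is defined [MP96, §6]. By Theorem 3, this property and irreducibility persist through all $n$ steps. Together they imply that the compact induction is irreducible and supercuspidal. ∎

By transitivity of induction, this is Yu's representation with $\kappa$ in place of the symplectic Weil representation. For odd $p$ the twisted construction is treated in [FKS23], without Assumption 1.

## 4. Geometric realization of Heisenberg–Weil representations

In this section, $V$ is any weighted symplectic space, and we identify $\bar V_I$ with $\{0\}\times\bar V_I\subset H$. The variety $\mathsf W$ is a finite étale $\mathsf H$-torsor over $\bar V_I$, so it is smooth and affine. An element $g\in\mathsf H$ acts by $h\mapsto hg^{-1}$, and $\mathsf M(V)$ acts through (1.1).

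### 4.1. The cup product

Assume that $I_0=\emptyset$, so that $I=I_1$ and $n=\dim\mathsf W$. Put
$$\tilde V=\{v\in\bar V:\sigma v-v\in\bar V_I\}=\{v:v_s=\sigma(v_{\sigma^{-1}s})\text{ for all }s\notin I\}.$$
For $v\in\tilde V$ and $s\in I$ we have $(\sigma v)_{-s}=v_{-s}$. Hence $\beta(\sigma v-v,v)=c(\sigma v)-c(v)$, and (1.1) gives
$$\sigma(y)y^{-1}=(z^q-z+c(v),\,\sigma v-v)\qquad\text{for }y=(z,v),\ v\in\tilde V.\tag{4.1}$$
In particular, $\mathsf W=\{(z,v):v\in\tilde V,\ z^q-z=-c(v)\}$.

**Lemma 4.1.** *No nonzero $v\in\tilde V$ is orthogonal to $\bar V_I$.*

*Proof.* Every $\sigma$-orbit meets both $S^+$ and $S^-$. Cut the orbits into arcs, each beginning at an element of $I$ and ending just before the next one. On each arc, the components of $v$ are all zero or all nonzero. Each arc passes from $S^+$ to $S^-$, so it contains an element of $S^-\cap\sigma S^+=-I$. Thus $v_{-s}\ne0$ for some $s\in I$. ∎

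**Proposition 4.2.** *The space $H^*_c(\mathsf W)[\psi]$ is concentrated in degree $n$, where it is isomorphic to $\eta$. It maps isomorphically to $H^n(\mathsf W)[\psi]$.*

*Proof.* Let $\Sigma=(\mathsf W\times\mathsf W)/\mathsf H$, with $k$ acting on the first factor. Use the coordinates $y=hh'^{-1}=(z,v)$ and $u=\sigma(h')h'^{-1}\in\bar V_I$. By Lang's theorem, these determine $(h,h')$ up to $\mathsf H$. We have
$$\sigma(h)h^{-1}=\sigma(y)uy^{-1}=\sigma(y)y^{-1}\cdot u\cdot\langle v,u\rangle,$$
so (4.1) yields
$$\Sigma=\{(z,v,u)\in\bar k\times\tilde V\times\bar V_I:\ z^q-z=-c(v)-\langle v,u\rangle\}.$$

Consider the projection $\Sigma\to\tilde V$. If $v\neq0$, Lemma 4.1 lets us solve the equation for one coordinate of $u$. The fiber is then an affine space, so $k$ acts trivially on its compactly supported cohomology. The fiber over $0$ is $k\times\bar V_I$. By proper base change, restriction to $\{y=1\}\cong\bar V_I$ is an isomorphism
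$$H^*_c(\Sigma)[\psi]\xrightarrow{\ \sim\ }H^*_c(\bar V_I).$$

Now $\{y=1\}$ is the image of the diagonal, and restriction to the diagonal is the cup product. By the Künneth formula, we have shown that
$$\cup:\big(H^*_c(\mathsf W)[\psi]\otimes H^*_c(\mathsf W)[\psi^{-1}]\big)^{\mathsf H}\longrightarrow H^*_c(\mathsf W)^{\mathsf H}=H^*_c(\bar V_I)\tag{4.2}$$
is an isomorphism. The target is a line in degree $2n$.

The two factors on the left are sums of copies of $\eta$ and of $\eta^\vee$, respectively. So each consists of a single copy, and their degrees add up to $2n$. Both degrees are at least $n$ by Artin vanishing, so both equal $n$.

Finally, (4.2) shows that the Poincaré pairing between these two irreducible representations is nonzero, hence perfect. Under Poincaré duality, this pairing is the map $H^n_c(\mathsf W)[\psi]\to H^n(\mathsf W)[\psi]$. ∎

### 4.2. Identification of the representation

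*Proof of Theorem 4.* Proposition 4.2 proves the last assertion. Multiplication identifies $\mathsf W$ with the quotient of $\prod_C\mathsf W_C$ by the kernel of $\prod_C\mathsf H(V_C)\to\mathsf H$, since both are $\mathsf H$-torsors over $\bar V_I$. By the Künneth formula, we may assume that $S$ is a single orbit.

Suppose first that $I_0\ne\emptyset$. Then $I=S^+$ is $\sigma$-stable, and $\mathsf W=\bar V_I\cdot\mathsf H$ by Lang's theorem. This is a disjoint union of affine spaces indexed by $k\times V_-$, where $V_-=(\bar V_{S^-})^\sigma$. So $H^*_c(\mathsf W)[\psi]$ lies in degree $2\dim\bar V_I$ and has dimension $|V_-|=N$. The trace of $\gamma$ on it is $|V_-^\gamma|=\chi(\gamma)$. Hence it is $\kappa$.

Suppose now that $I_0=\emptyset$, and let $\kappa'=H^n_c(\mathsf W)[\psi]$. Choose $m\geq1$ such that $\sigma^m$ fixes $S$ pointwise. Then $\sigma^m(z,v)=(z^{q^m},\sigma^mv)$. This map preserves $\mathsf W$ and commutes with $\mathsf H$, so it acts on $\kappa'$ by a scalar $\lambda$.

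For $\gamma\in\mathsf M(V)$ and $b\in k$, the map $(z,v)\mapsto(z^{q^m}+b,\gamma\sigma^mv)$ is a Frobenius endomorphism of $\mathsf W$. A point $(z,v)\in\mathsf W$ is fixed by it exactly when $v$ lies in the finite $A$-module $D=\{v\in\tilde V:\gamma\sigma^mv=v\}$ and
$$b=z-z^{q^m}=\sum_{j=0}^{m-1}c(v)^{q^j}=:Q(v).$$
There are $q$ values of $z$ above each $v$. The function $Q$ is Hermitian. It is $k$-valued on $D$, because $c(v)^{q^m}=c(\gamma^{-1}v)=c(v)$ there.

Apply the Grothendieck–Lefschetz trace formula for each $b$, and average against $\psi(-b)$. By Lemma 1.1,
$$(-1)^n\lambda\operatorname{tr}\kappa'(\gamma^{-1})=\sum_{v\in D}\psi(-Q(v))\in\theta^{\mathbb Z}.$$
Dividing by the same identity for $\gamma=1$ gives $\operatorname{tr}\kappa'(\gamma^{-1})/N\in\theta^{\mathbb Z}$. So $\kappa'\cong\kappa$ by Corollary 2.2. ∎

## 5. Positive-depth Deligne–Lusztig induction

In this section, we prove Theorem 5. Thus $M$ splits over $\breve F$, the quotient $Z/Z_G$ is anisotropic, and $\phi$ is generic of depth $r$.

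### 5.1. Preliminaries

Write $P=MU$, let $U^-$ be opposite to $U$, and put $U'=U\cap\sigma^{-1}U$. Let $S^+$ be the set of weights of $Z$ in $\operatorname{Lie}U$. The sum of a $\sigma$-orbit contained in $S^+$ would be a nontrivial rational character of $Z$ trivial on $Z_G^\circ$. Hence $I_0=\emptyset$.

Let $\mathsf G$ be the perfect group scheme $G(\breve F)_x/G(\breve F)_{x,r+}$. Let $\mathsf U_t$ and $\mathsf U'_t$ be the images in $\mathsf G$ of $U(\breve F)_{x,t}$ and $U'(\breve F)_{x,t}$. For $0\le t\le r/2$, put
$$\mathsf X_t=\{h\in\mathsf G:\sigma(h)h^{-1}\in\mathsf U_t\},\qquad\mathsf Y_t=\mathsf U'_t\backslash\mathsf X_t .$$
The pair $(g,m)\in G_x\times M_x$ acts by $h\mapsto mhg^{-1}$. The symbol $\otimes_{M_x}$ in Theorem 5 denotes coinvariants for the diagonal action.

The groups $\sigma^iU$ have no root in common. Therefore
$$\text{if $a\in\mathsf U'_0$ is fixed by $\sigma$ modulo depth $t$, then $a\in\mathsf U'_t$.}\tag{5.1}$$
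The map $\mathsf U'_t/\mathsf U'_{r/2}\to\mathsf U_t/\mathsf U_{r/2}$, $a\mapsto\sigma(a)a^{-1}$, is finite, being a restriction of a Lang map. It is injective by (5.1), so it is a closed immersion of perfect schemes. Consequently $\mathsf Y_{r/2}$ is closed in $\mathsf Y_t$, and its preimage in $\mathsf X_t$ is
$$\mathsf X_t'=\{h\in\mathsf X_t:\ \sigma(h)h^{-1}\in\sigma(a)a^{-1}\mathsf U_{r/2}\text{ for some }a\in\mathsf U'_t\}.$$

The Moy–Prasad isomorphism [KP23, §13.5] identifies the image $\mathsf N$ of $G(\breve F)_{x,r/2+}$ in $\mathsf G$ with the $\breve O$-module $\breve{\mathfrak g}_{x,r/2+}/\breve{\mathfrak g}_{x,r+}$. This is compatible with $\sigma$ and with conjugation. We write $\mathsf N=\mathsf N_{U^-}\oplus\mathsf N_M\oplus\mathsf N_U$.

**Lemma 5.1.** *Let $\varphi$ be a $\sigma$-semilinear automorphism of an $\breve O$-module $\mathsf L$ of finite length. Let $\mathsf L_1$ be a submodule, and put $\mathsf L_\infty=\sum_{i\geq0}\varphi^i\mathsf L_1$. Then the component group of*
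$$\mathsf Z(\mathsf L_1)=\{v\in\mathsf L:\varphi v-v\in\mathsf L_1\}$$
*maps isomorphically onto $(\mathsf L/\mathsf L_\infty)^\varphi$.*

*Proof.* We have $\mathsf Z(\mathsf L_1+\varphi\mathsf L_1)=\mathsf Z(\mathsf L_1)+\mathsf L_1$ and $\mathsf Z(\mathsf L_1)\cap\mathsf L_1=\mathsf L_1\cap\varphi^{-1}\mathsf L_1$. Submodules are connected, so replacing $\mathsf L_1$ by $\mathsf L_1+\varphi\mathsf L_1$ does not change the component group. We may thus assume that $\mathsf L_1=\mathsf L_\infty$, and then the claim is clear. ∎

Put $\mathsf N^*=\operatorname{Hom}_{\breve O}(\mathsf N,\breve F/\varpi\breve O)$, with the coadjoint action.

**Lemma 5.2.** *Let $\xi_0\in\mathsf N^*$ vanish on $\mathsf N_{U^-}\oplus\mathsf N_U$ and restrict to $X$ on $\mathsf m_r$.*

1. *The group $\mathsf U_0/\mathsf U_{r/2}$ acts simply transitively on the forms agreeing with $\xi_0$ on $\mathsf N_M+\mathsf N_U$.*
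2. *The group $\mathsf U'_0/\mathsf U'_{r/2}$ acts simply transitively on the forms agreeing with $\xi_0$ on $\mathsf N_M+\mathsf N_U+\sigma^{-1}\mathsf N_U$.*

*Proof.* Let $\mathfrak n$ be the Lie algebra of $U$ in (1), and of $U'$ in (2). Let $\mathfrak n^-$ be the sum of the opposite root spaces. The given set of forms is stable under the given group. Restriction identifies this set with the dual of $\mathfrak n^-_{x,r/2+}/\mathfrak n^-_{x,r+}$.

The pairing $\xi_0([\cdot,\cdot])$ between $\mathfrak n_{x,0}/\mathfrak n_{x,r/2}$ and $\mathfrak n^-_{x,r/2+}/\mathfrak n^-_{x,r+}$ is perfect. Indeed, it vanishes when the two depths add up to more than $r$. On the graded pieces whose depths add up to $r$, it is the perfect pairing of §3.2.

Grade $\breve{\mathfrak g}$ by a cocharacter of $Z$ defining $P$. Let $a$ be an element of the group involving only degrees $\ge j$, with term $Y$ in degree $j>0$. For $\xi$ in the set, $a\xi-\xi$ vanishes in degrees $>-j$ and equals $-\xi_0([Y,\cdot])$ in degree $-j$. So any prescribed change in degree $-j$ is achieved by a unique $Y$ modulo depth $r/2$. Induction on $j$ gives both transitivity and freeness. ∎

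### 5.2. Vanishing outside depth $r/2$

**Proposition 5.3.** *Neither $\phi|_{\mathsf m_r}$ nor its inverse occurs in $H^*_c(\mathsf Y_t\smallsetminus\mathsf Y_{r/2})$.*

*Proof.* The subset $\mathsf X'_t$ is a union of fibers of $\mathsf X_t\to\mathsf N\backslash\mathsf G$, and $\mathsf X_t\to\mathsf Y_t$ is an affine fibration. By proper base change, it suffices to prove the following: if $\phi^{\pm1}$ occurs in the cohomology of the fiber through $h$, then $h\in\mathsf X'_t$.

Put $u=\sigma(h)h^{-1}$ and $\varphi=\operatorname{Ad}(u)^{-1}\circ\sigma$. The fiber is the group $\{v\in\mathsf N:\varphi v-v\in\mathsf N_U\}$, on which $\mathsf m_r$ acts by translation. Let $\mathsf N_\infty=\sum_i\varphi^i\mathsf N_U$. By Lemma 5.1, the cohomology of the fiber is the regular representation of $(\mathsf N/\mathsf N_\infty)^\varphi$.

Hence $\psi\circ X$ is trivial on the kernel of $\mathsf m_r\to(\mathsf N/\mathsf N_\infty)^\varphi$. This kernel is a $k$-subspace, so $X$ vanishes on it. Since $F/\varpi O$ is an injective $O$-module, $X$ extends to an $O$-linear map $(\mathsf N/\mathsf N_\infty)^\varphi\to F/\varpi O$. By Lang's theorem, $\mathsf N/\mathsf N_\infty=(\mathsf N/\mathsf N_\infty)^\varphi\otimes_O\breve O$. We thus obtain $\xi\in\mathsf N^*$ with
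$$\xi|_{\mathsf m_r}=X,\qquad\xi(\mathsf N_U)=0,\qquad\xi\circ\varphi=\sigma\circ\xi .$$

The last identity says that $u\xi=\sigma(\xi)$. It also shows that $\xi$ kills $\varphi^{-1}\mathsf N_U=\sigma^{-1}\mathsf N_U$. Let $\xi_0$ agree with $\xi$ on $\mathsf N_M$ and vanish on $\mathsf N_{U^-}\oplus\mathsf N_U$. Since $u\xi$ and $\xi$ agree on $\mathsf N_M$, we have $\sigma(\xi_0)=\xi_0$.

By Lemma 5.2(2), $\xi=a\xi_0$ for some $a\in\mathsf U'_0$. Then $ua\,\xi_0=\sigma(a)\xi_0$, and both $ua$ and $\sigma(a)$ lie in $\mathsf U_0$. By Lemma 5.2(1), $u\equiv\sigma(a)a^{-1}$ modulo $\mathsf U_{r/2}$. Since $u\in\mathsf U_t$, (5.1) gives $a\in\mathsf U'_t$. So $h\in\mathsf X'_t$. ∎

### 5.3. Computation in depth $r/2$

*Proof of Theorem 5.* By Proposition 5.3, we may take $t=r/2$. Let $\mathsf J$ be the image of $G(\breve F)_{x,r,r/2}$ in $\mathsf G$. Put $\mathsf X_J=\mathsf X_{r/2}\cap\mathsf J$ and $\mathsf Y_J=\mathsf U'_{r/2}\backslash\mathsf X_J$.

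Lang's theorem for $\mathsf J$ gives $\mathsf Y_{r/2}=\mathsf Y_J\times^{\mathsf J(k)}\mathsf G(k)$. So $H^*_c(\mathsf Y_{r/2})$ is compactly induced from $H^*_c(\mathsf Y_J)$, and $m\in M_x$ acts by $g\otimes w\mapsto gm^{-1}\otimes\operatorname{Ad}(m)w$. Since $\mathsf J(k)$ meets the image of $M_x$ in $\mathsf m_r$, taking coinvariants yields
$$H^*_c(\mathsf Y_{r/2})\otimes_{M_x}(\rho\otimes\phi)=\operatorname{Ind}_{J_xM_x}^{G_x}\big(H^*_c(\mathsf Y_J)[\phi]\otimes\rho\otimes\phi\big).$$
Here $[\phi]$ refers to the action of $\mathsf m_r\subset\mathsf J(k)$. It remains to show that $H^*_c(\mathsf Y_J)[\phi]$ is $\kappa$, placed in degree $\dim\mathsf Y_0$.

The subgroup $\mathsf J^+=\mathsf N_{U^-}\oplus\mathsf N_U$ is central in $\mathsf J$ and equals $\sum_i\sigma^i\mathsf N_U$. By Lemma 5.1, the group $\{v\in\mathsf J^+:\sigma v-v\in\mathsf N_U\}$ is connected. It acts on $\mathsf X_J$ and contains $\mathsf J^+(k)$, so $\mathsf J^+(k)$ acts trivially on cohomology.

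We may therefore divide $\mathsf X_J$ by the kernel of $\mathsf J(k)\to\mathsf H$. The quotient is the pullback of the Lang torsor of $H$ along $\mathsf U_{r/2}\to\bar V_{S^+}$. It is thus an affine fibration with fiber $\mathsf N_U$ over
$$\mathsf W^+=\{h\in H:\sigma(h)h^{-1}\in\bar V_{S^+}\}.$$

Put $S'=S^+\cap\sigma^{-1}S^+$. The map
$$\bar V_{S'}\times\bar V_I\to\bar V_{S^+},\qquad(a,b)\mapsto\sigma a-a+b,$$
is an isomorphism of perfect schemes. To invert it, solve backwards along each maximal string $s,\sigma s,\dots$ contained in $S^+$. Hence multiplication gives $\bar V_{S'}\times\mathsf W\cong\mathsf W^+$, equivariantly for $\mathsf H\rtimes\mathsf M$.

Let $n_j$ be the dimension of the depth $j$ piece of $\operatorname{Lie}U/\operatorname{Lie}U'$. By Theorem 4, $H^*_c(\mathsf Y_J)[\phi]$ is $\kappa$, placed in degree
$$\dim\bar V_I+2\big(\dim\bar V_{S'}+\dim\mathsf N_U-\dim\mathsf U'_{r/2}\big)=n_{r/2}+2\sum_{r/2<j\le r}n_j.$$

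By §3.2, the weight $s$ in depth $j$ is dual to the weight $-s$ in depth $r-j$. Moreover, $S^+\smallsetminus S'$ and its negative meet each $\sigma$-orbit equally often, since they mark the ends of the strings in $S^+$ and in $S^-$. Hence $n_j=n_{r-j}$, and the degree is $\sum_{0\le j\le r}n_j=\dim\mathsf Y_0$. ∎
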